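\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fam}{\mathbf{Fam}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Psh}{\widehat{\mathbb D}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Eq}{\mathrm{Eq}}

\begin{document}
\title{Strictly functorial pullbacks}
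\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pullback, split fibration, coherence, dependent type theory.}

\begin{abstract}
Pullback is ordinarily functorial only up to isomorphism, and Hofmann asked whether a better choice of pullbacks of sets could make it so on the nose. We give such a choice in $\mathsf{ZF}$, extend it to categories of structured sets, and show that in categories of sheaves the type formers can be made strictly stable as well. By contrast, any such choice for sets implies the law of excluded middle. We also determine exactly which small full subcategories of sets admit one: for finite sets, the least possible exponential growth rate of the number of objects of size $n$ is $1/\log 2$.
\end{abstract}

\maketitle

\section{Introduction}

In the interpretation of dependent type theory proposed by Seely \cite{Seely}, a type in context $X$ is a morphism $p:E\to X$, and substitution along $f:Y\to X$ is pullback. Substitution in the syntax obeys the equations $1^*p=p$ and $(fg)^*p=g^*f^*p$. Pullbacks, as usually constructed, obey them only up to isomorphism. This mismatch is the simplest part of the \emph{coherence problem} for type theory, and the same nuisance is familiar to anyone who pulls back sheaves or bundles.

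There are good ways around it. Curien \cite{Curien} altered the syntax so that it keeps track of the isomorphisms. Hofmann \cite{Hofmann95} altered the semantics, using the fact, due to Giraud \cite{Giraud} and B\'enabou \cite{Benabou}, that each fibration is \emph{equivalent} to a split one, and Lumsdaine and Warren \cite{LW} later did so with a different split replacement. See \cite{CD,CGH} for accounts of this history. In the split replacements a type is a morphism together with extra data, and this leaves the naive question unanswered: could the pullbacks simply have been chosen so that the equations hold? Hofmann \cite{Hofmann95} left this open even for the category of sets. Streicher \cite[Section 3]{Streicher} records that typically no such choice is known, and Lumsdaine \cite{Lumsdaine} posed the question again, both for $\Set$ and for arbitrary categories with pullbacks.

In the present paper we answer it for $\Set$ and its small full subcategories. The answer for $\Set$ is \emph{yes}, by an explicit formula which needs no form of the axiom of choice, and it remains yes for groups, spaces, schemes and sheaves. On the other hand, the existence of such a choice for $\Set$ is \emph{equivalent to the law of excluded middle}. For full subcategories the answer depends on the number of objects of each cardinality, and we give necessary and sufficient conditions on these numbers.

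Let us say what was known. The question for arbitrary categories has a negative answer \cite{Lumsdaine}, so the bare existence of a counterexample is not new. We know of no earlier solution for $\Set$. The $\tau$-categories of Freyd and Scedrov \cite{FS} have canonical pullbacks which compose strictly, but there $1^*p$ need not equal $p$. The closest positive result is Schauenburg's theorem \cite{Schauenburg} that a monoidal category of structured sets can be made strict without changing the underlying category, and we borrow from it the device of storing information in the names of elements. The closest negative one is Isbell's argument \cite[VII.1]{CWM} that products in a skeleton of countable sets cannot be strictly associative. Bourke \cite[Section 7]{Bourke} clarified the general situation by showing that, for suitable $2$-monads, each pseudoalgebra is a retract of a strict algebra, and is \emph{isomorphic} to a strict algebra just when the associated idempotent splits amongst strict algebras. We likewise begin by embedding a weak structure in its strictification. We then embed the strictification back into the weak structure and appeal to the Cantor--Schr\"oder--Bernstein theorem.

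The paper is arranged as follows. Section~\ref{sect:sets} treats the category of sets, where the idea can be seen without any machinery, and Section~\ref{sect:background} fixes terminology. In Section~\ref{sect:labelled} we prove a splitting theorem for fibrations, Theorem~\ref{thm:labelled}, and apply it to categories of structured sets, to schemes and to quasi-coherent sheaves. Section~\ref{sect:presheaves} shows that in a category of sheaves the dependent sums, dependent products and equality types can be chosen to commute strictly with our pullbacks, so that one obtains a model of type theory whose types are exactly the morphisms.

The remaining sections concern the limits of these results and can be read directly after Section~\ref{sect:sets}. Section~\ref{sect:lem} derives excluded middle from any strictly functorial choice in $\Set$. Section~\ref{sect:counting} contains the classification of full subcategories, Theorem~\ref{thm:classification}. Finally, in Section~\ref{sect:examples} we see that skeleta fail, and ask how many copies of each finite set are needed. Theorem~\ref{thm:threshold} shows that the number must grow exponentially, and that the optimal rate is $1/\log 2$.

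\section{Families, disjoint unions and the category of sets}\label{sect:sets}

A \emph{choice of pullbacks} in a category $\C$ assigns to each $f:Y\to X$ and $p:E\to X$ a pullback square
\[
\xymatrix@C=3em{f^*E \ar[r]^-{q(f,p)} \ar[d]_{f^*p} & E \ar[d]^{p}\\ Y \ar[r]_{f} & X.}
\]
The choice is \emph{strictly functorial} if, for all $p$, $f$ and $g:Z\to Y$, we have
\begin{align}
1^*p&=p, & (fg)^*p&=g^*f^*p, \label{eq:objects}\\
q(1,p)&=1, & q(fg,p)&=q(f,p)\circ q(g,f^*p). \label{eq:arrows}
\end{align}
Our positive results establish all four equations, whilst our negative results assume only \eqref{eq:objects}.

We will use the Cantor--Schr\"oder--Bernstein theorem for classes, in the following form.

\begin{Lemma}\label{lem:csb}
Let $G:S\to T$ and $F:T\to S$ be injective class functions. There is a bijection $K:S\to T$, definable from $F$ and $G$, such that for each $s$ either $Ks=Gs$ or $FKs=s$.
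\end{Lemma}
\begin{proof}
Let $W$ consist of the elements $(FG)^ns$ with $n\geq 0$ and $s$ not in the image of $F$. This class is definable, since membership of it asserts the existence of a finite sequence. Put $K=G$ on $W$ and $K=F^{-1}$ on its complement. For $t\in T$ we have $Ft\in W$ just when $Ft\in FG(W)$, that is, just when $t\in G(W)$. So $K$ maps $W$ bijectively to $G(W)$ and $S\setminus W$ bijectively to $T\setminus G(W)$.
\end{proof}

A \emph{family} over a set $X$ is a function $x\mapsto A_x$ with domain $X$. Families are reindexed by composition, $A[f]=A\circ f$, and this is strictly functorial. Each family $A$ gives a function
\[
GA:X.A=\{(x,a):x\in X,\ a\in A_x\}\longrightarrow X,
\]
and each function $p:E\to X$ gives its family of fibres $(Fp)_x=p^{-1}(x)$. These operations are inverse only up to isomorphism. What matters here is that \emph{both are injective}: we recover $A_x$ as $\{a:(x,a)\in X.A\}$, and we recover $E$ and $p$ from the union of the fibres.

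\begin{Theorem}[$\mathsf{ZF}$]\label{thm:sets}
The category $\Set$ has a definable strictly functorial choice of pullbacks.
\end{Theorem}
\begin{proof}
Lemma~\ref{lem:csb} gives a bijection $K$ from families to functions, which sends families over $X$ to functions into $X$. For each $A$ there is a specified isomorphism $\theta_A:GA\to KA$ over $X$. It is the identity when $KA=GA$, and otherwise $A$ is the family of fibres of $KA$ and $\theta_A(x,a)=a$.

Given $f:Y\to X$, let $f.A:Y.A[f]\to X.A$ send $(y,a)$ to $(fy,a)$. This exhibits $G(A[f])$ as a pullback of $GA$ along $f$. Each $p:E\to X$ equals $KA$ for a unique $A$, and we define
\begin{equation}\label{eq:formula}
f^*p=K(A[f]),\qquad q(f,p)=\theta_A\circ (f.A)\circ\theta_{A[f]}^{-1}.
\end{equation}
The resulting square is isomorphic to a pullback square, and so is one. The equations \eqref{eq:objects} follow from $A[1]=A$ and $A[fg]=A[f][g]$. The equations \eqref{eq:arrows} follow from $1.A=1$ and $(fg).A=(f.A)\circ(g.A[f])$.
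\end{proof}

\begin{Remark}
The recipe is quite concrete. The image of $F$ consists of the pairwise disjoint families, and $FG$ is the operation of \emph{tagging}, which replaces $A_x$ by $\{x\}\times A_x$. Thus $KA$ is the usual tagged disjoint union if $A$ arises from an overlapping family by tagging zero or more times, and is the plain union otherwise. To pull back $p$, one forms its family of fibres, removes one layer of tags if that family arises from an overlapping one by tagging at least once, reindexes, and applies $K$.
\end{Remark}

\section{Background and terminology}\label{sect:background}

\subsection{Foundations}
Up to the end of Section~\ref{sect:presheaves} we work in $\mathsf{ZF}$, unless we say otherwise. Large categories, and operations on them, are definable classes, and general statements about them are theorem schemes. Section~\ref{sect:lem} is intuitionistic, and the last two sections use the axiom of choice.

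\subsection{Fibrations}
Let $P:\E\to\B$ be a functor. A morphism of $\E$ is \emph{vertical} if it lies over an identity.
\begin{itemize}
\item A \emph{cleavage} chooses, for each $e\in\E$ and $f:X\to Pe$, a cartesian morphism $f^*e\to e$ over $f$. A functor equipped with a cleavage is a \emph{cloven fibration}.
\item A \emph{splitting} is a cleavage whose chosen morphisms contain the identities and are closed under composition.
\item Two cartesian morphisms with the same codomain, lying over the same morphism, differ by a unique vertical isomorphism.
\end{itemize}
A cleavage of the codomain functor $\C^{\to}\to\C$ is a choice of pullbacks in $\C$, and a splitting of it is a strictly functorial choice.

A functor $U:\C\to\mathcal A$ is a \emph{discrete isofibration} if each isomorphism $A\to UC$ is the image of a unique isomorphism with codomain $C$. For a forgetful functor this says that structure can be transported uniquely along bijections.

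\subsection{Categories with families}\label{sect:cwf}
We take categories with families \cite{Dybjer,Hofmann97} as our notion of model of type theory. Such a model has, for each object $X$, a class of types $A$ over $X$, each with a set $\Tm(A)$ of terms and a context extension $X.A\to X$. Terms of $A$ correspond to sections of $X.A\to X$. Substitution $A\mapsto A[f]$ is strictly functorial, and we write $f.A:Y.A[f]\to X.A$ for the induced morphism.

The model has \emph{strictly stable unit, sum, product and equality types} if it is equipped with the following data. For $A$ a type over $X$, $B$ a type over $X.A$ and $a,a'\in\Tm(A)$, there are types $1_X$, $\Sigma(A,B)$, $\Pi(A,B)$ and $\Eq(a,a')$ over $X$, together with bijections
\begin{equation}\label{eq:formers}
\begin{aligned}
\Tm(1_X)&\cong\{0\}, & \Tm(\Sigma(A,B))&\cong\textstyle\coprod_{a\in \Tm(A)}\Tm(B[a]),\\
\Tm(\Pi(A,B))&\cong\Tm(B), & \Tm(\Eq(a,a'))&\cong\{0:a=a'\}.
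\end{aligned}
\end{equation}
Both the types and the bijections must commute with substitution. For instance $\Pi(A,B)[f]=\Pi(A[f],B[f.A])$.

A category with a terminal object and a strictly functorial choice of pullbacks carries a category with families which we call its \emph{Seely model}. The types over $X$ are the morphisms into $X$, the terms are their sections, context extension takes the domain, and substitution is the chosen pullback.

\section{Labelled fibrations and their splittings}\label{sect:labelled}

We first lift Lemma~\ref{lem:csb} from classes to categories.

\begin{Prop}\label{prop:csb}
Let $G:\cS\to\E$ be a functor over $\B$ which is fully faithful and injective on objects. Suppose given an injection $F$ from the objects of $\E$ to those of $\cS$, together with vertical isomorphisms $\varepsilon_e:GFe\to e$. Then there are an isomorphism of categories $K:\cS\to\E$ over $\B$ and a vertical natural isomorphism $\theta:G\to K$. In particular, each splitting of $\cS$ gives a splitting of $\E$.
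\end{Prop}
\begin{proof}
Define $K$ on objects by Lemma~\ref{lem:csb}. If $Ks=Gs$ put $\theta_s=1$. Otherwise $s=FKs$, and we put $\theta_s=\varepsilon_{Ks}:Gs\to Ks$. At $u:s\to s'$ define $Ku=\theta_{s'}\circ Gu\circ\theta_s^{-1}$. Then $K$ is a functor over $\B$ and $\theta$ is natural. Since $K$ is fully faithful and bijective on objects, it is invertible.
\end{proof}

To apply this we need enough isomorphic copies of each object of $\E$ to accommodate a split replacement. Some objects, such as the empty set, have no copies to spare, and these must be handled separately.

\begin{Def}
Let $P:\E\to\B$ be a cloven fibration. A class $\Z$ of objects of $\E$ is \emph{rigid} if
\begin{itemize}
\item each vertical isomorphism with codomain in $\Z$ is an identity, and
\item each cartesian morphism with codomain in $\Z$ has its domain in $\Z$.
\end{itemize}
A \emph{label} is a pair $\ell=(f,e)$, with $e\in\E$ and $f:X\to Pe$, such that $f^*e\notin\Z$. A \emph{labelling} of $P$ consists of a rigid class $\Z$ and, for each label $\ell=(f,e)$, a vertical isomorphism $\langle\ell\rangle\to f^*e$, such that $\ell\mapsto\langle\ell\rangle$ is injective.
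\end{Def}

\begin{Theorem}\label{thm:labelled}
Each cloven fibration with a labelling has a splitting.
\end{Theorem}
\begin{proof}
We use Giraud's split replacement \cite[I, 2.4.3]{Giraud}, collapsed over $\Z$. The objects of $\cS$ form the disjoint union of $\Z$ and the class of labels. Put $rs=s$ for $s\in\Z$ and $r(f,e)=f^*e$, and define morphisms $s\to s'$ to be morphisms $rs\to rs'$ of $\E$. Then $r:\cS\to\E$ is a fully faithful functor, through which we view $\cS$ as a category over $\B$. A morphism of $\cS$ which is cartesian in $\E$ is cartesian in $\cS$.

Let $s$ lie over $X$ and let $g:Y\to X$. If $s\in\Z$, choose the lifting $g^*s\to s$ given by the cleavage of $\E$. Its domain lies in $\Z$. If $s=(f,e)$, let $k:(fg)^*e\to f^*e$ be the unique morphism over $g$ which commutes with the chosen morphisms to $e$. It is cartesian. We choose $k$ as the lifting, its domain in $\cS$ being the label $(fg,e)$ if $(fg)^*e\notin\Z$, and the object $(fg)^*e$ of $\Z$ otherwise.

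We claim that this is a splitting. The lifting of an identity at a label is an identity by construction, and at an object of $\Z$ it is an identity by rigidity. Given $h:Z\to Y$, we must compare the two cartesian morphisms $(gh)^*s\to s$ and $h^*g^*s\to g^*s\to s$. In $\E$ they differ by a vertical isomorphism. If $r((gh)^*s)\in\Z$, this isomorphism is an identity. The two domains are then the same object of $\Z$, and the morphisms coincide. If not, then $s$ is a label $(f,e)$ and neither $(fg)^*e$ nor $(fgh)^*e$ belongs to $\Z$. Both domains are then $(fgh,e)$. The two morphisms agree because they lie over $gh$ and have the same composite with the cartesian morphism $f^*e\to e$.

Now put $Gs=s$ for $s\in\Z$ and $G\ell=\langle\ell\rangle$ for a label $\ell$. We have specified vertical isomorphisms $Gs\to rs$, and conjugating $r$ by these makes $G$ a fully faithful functor over $\B$. By rigidity no $\langle\ell\rangle$ belongs to $\Z$, so $G$ is injective on objects. In the other direction, put $Fe=e$ for $e\in\Z$ and $Fe=(1,e)$ otherwise. The latter is a label, again by rigidity. Then $F$ is injective, and we have vertical isomorphisms $GFe\to rFe\to e$. The result follows from Proposition~\ref{prop:csb}.
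\end{proof}

\begin{Cor}\label{cor:concrete}
Let $\C$ have a choice of pullbacks, and suppose that there is a discrete isofibration $U:\C\to\Set^I$ for some set $I$. Then $\C$ has a strictly functorial choice of pullbacks.
\end{Cor}
\begin{proof}
Let $\Z$ consist of those $p:E\to X$ for which each component of $UE$ is empty. If $j:E'\to E$ is any morphism into such an $E$, then $UE'=UE$ and $Uj=1$. If $j$ is moreover invertible, then $j=1$ by uniqueness of liftings. Thus $\Z$ is rigid.

Given a label $\ell=(f,p)$, lift the componentwise projection $U(f^*E)\times\{\ell\}\to U(f^*E)$ to an isomorphism $j_\ell:E_\ell\to f^*E$, and put $\langle\ell\rangle=f^*p\circ j_\ell$. Some component of $UE_\ell$ has an element, and $\ell$ is the second coordinate of any such element. So this is a labelling.
\end{proof}

\begin{Examples}\label{ex:labelled}
\leavevmode
\begin{enumerate}
\item Corollary~\ref{cor:concrete} applies to groups, rings, modules, posets, topological spaces, small categories and presheaves.
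\item A scheme has a zero ring of functions on the empty open set. Replacing the unique element of this ring by $\ell$ produces an isomorphic scheme from which $\ell$ can be read off. Taking $\Z$ to be empty, we see that any choice of fibre products of schemes can be replaced by a strictly functorial one.
\item Renaming the unique section over the empty open set also labels the fibration of quasi-coherent sheaves over schemes. So inverse images of quasi-coherent sheaves can be chosen with $1^*M=M$ and $(fg)^*M=g^*f^*M$, with no change to the categories of sheaves.
\item Assume the axiom of choice, and let $\C$ be a small category with pullbacks. Let $T$ be the indiscrete category on an infinite set at least as large as the set of morphisms of $\C$. With $\Z$ empty, the codomain fibration of $\C\times T$ has at most $|T|$ labels, and each label can be recorded in the second coordinate of a domain. So $\C$ is \emph{equivalent} to a small category with strictly functorial pullbacks.
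\end{enumerate}
\end{Examples}

\section{Presheaves and the stability of type formers}\label{sect:presheaves}

Let $\D$ be a small category and $\Psh$ its category of presheaves. A \emph{family} over $X\in\Psh$ is a presheaf $A$ on the category of elements of $X$. Precomposition gives a strictly functorial substitution, with $A[f](c,y)=A(c,fy)$. We obtain a split fibration $\Fam\to\Psh$, in which a morphism $(Y,B)\to(X,A)$ consists of $f:Y\to X$ and a map $B\to A[f]$. As before we have the projection $GA:X.A\to X$, where
\[
(X.A)(c)=\{(x,a):x\in X(c),\ a\in A(c,x)\},
\]
and $G:\Fam\to\Psh^{\to}$ is a fully faithful functor over $\Psh$.

These data form the standard presheaf model of type theory, which has strictly stable unit, sum, product and equality types \cite[Section 4]{Hofmann97}. Explicitly, $1_X$ is constant at $\{0\}$, and
\begin{gather*}
\Sigma(A,B)(c,x)=\{(a,b):a\in A(c,x),\ b\in B(c,(x,a))\},\\
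\Pi(A,B)(c,x)=\Tm(B[\hat x.A]),\qquad \Eq(a,a')(c,x)=\{0:a(c,x)=a'(c,x)\},
\end{gather*}
where $\hat x:\D(-,c)\to X$ classifies $x$.

\begin{Theorem}\label{thm:presheaves}
The fibrations $\Fam$ and $\Psh^{\to}$ are isomorphic over $\Psh$. For the resulting strictly functorial choice of pullbacks, the Seely model on $\Psh$ has strictly stable unit, sum, product and equality types.
\end{Theorem}
\begin{proof}
For $p:E\to X$, let $(Fp)(c,x)=p_c^{-1}(x)$, with the action restricted from that of $E$. Just as for sets, $F$ and $G$ are injective on objects, and $(x,a)\mapsto a$ is an isomorphism $GFp\to p$ over $X$. Proposition~\ref{prop:csb} gives an isomorphism $K:\Fam\to\Psh^{\to}$ and a vertical natural isomorphism $\theta:G\to K$. The splitting transported along $K$ is given by the formulae \eqref{eq:formula}. In particular
\begin{equation}\label{eq:theta}
q(f,KA)\circ\theta_{A[f]}=\theta_A\circ(f.A).
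\end{equation}

We compare the two models. On types, $K$ is a bijection commuting with substitution. On terms, $a\mapsto\theta_A\circ a$ is a bijection from sections of $GA$ to sections of $KA$. It commutes with substitution by \eqref{eq:theta}, since the substitution of a section is determined by the universal property of the pullback.

It remains to compare extended contexts. For a family $B$ over $X.A$ put $B^\sharp=K(B[\theta_A^{-1}])$. As $\theta_A$ is invertible, $B\mapsto B^\sharp$ is a bijection from families over $X.A$ to morphisms into the domain of $KA$. Substituting along $\theta_A^{-1}$ and then applying the bijection on terms identifies $\Tm(B)$ with $\Tm(B^\sharp)$. By \eqref{eq:theta} we have
\[
q(f,KA)^*B^\sharp=K\bigl(B[f.A][\theta_{A[f]}^{-1}]\bigr)=(B[f.A])^\sharp,
\]
and the same calculation applies to terms of $B$. Moreover $(\theta_A\circ a)^*B^\sharp=K(B[a])$ for each term $a$ of $A$.

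We may therefore define the unit type over $X$ to be $K1_X$, and put
\begin{gather*}
\Sigma(KA,B^\sharp)=K\Sigma(A,B),\qquad \Pi(KA,B^\sharp)=K\Pi(A,B),\\
\Eq(\theta_Aa,\theta_Aa')=K\Eq(a,a').
\end{gather*}
These commute with substitution. For instance,
\[
f^*\Pi(KA,B^\sharp)=K\Pi(A[f],B[f.A])=\Pi\bigl(f^*KA,\ q(f,KA)^*B^\sharp\bigr).
\]
Each bijection \eqref{eq:formers} for the Seely model is obtained by composing the corresponding bijection for families with the identifications above. All of these commute with substitution, and hence so does the composite.
\end{proof}

\begin{Cor}\label{cor:sheaves}
Let $\C\subseteq\Psh$ be a replete full subcategory closed under finite limits and dependent products. Then $\C$ has a strictly functorial choice of pullbacks whose Seely model has strictly stable unit, sum, product and equality types.
\end{Cor}
\begin{proof}
It suffices to see that the operations of Theorem~\ref{thm:presheaves} do not lead out of $\C$. This is clear for pullbacks. Let $p:E\to X$ and $b:B\to E$. For any $t$ into $X$, the morphisms $f\to t$ over $X$ are the sections of $f^*t$. So the bijections \eqref{eq:formers}, being stable under substitution, determine the functors represented by the four types. They show that the unit type is an isomorphism, that $\Sigma(p,b)$ is isomorphic to $pb$ over $X$, that $\Pi(p,b)$ is a dependent product of $b$ along $p$, and that $\Eq(a,a')$ is an equaliser of $a$ and $a'$. The claim follows as $\C$ is replete.
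\end{proof}

The corollary applies to the category of sheaves on any small site. It also applies to the replete image of the Yoneda embedding of any small locally cartesian closed category. Note that the chosen sum $\Sigma(p,b)$ is isomorphic to the composite $pb$, but is not claimed to equal it.

\begin{Example}
Let $\mathcal V$ be a Grothendieck universe containing $\D$. Each value of $K$ is a value of $G$ or of $F^{-1}$, and each value of $K^{-1}$ is a value of $F$ or of $G^{-1}$. So $K$ restricts to a bijection between the families and the morphisms that lie in $\mathcal V$. It follows that
\[
c\longmapsto\{\,p:E\to\D(-,c)\ :\ E\in\mathcal V\,\}
\]
is a presheaf under pullback, isomorphic to the universe of Hofmann and Streicher \cite{HS}. Each pullback-stable class of morphisms determines a subpresheaf. In particular, the Kan fibrations in $\mathcal V$ over the simplices $\Delta^n$ form a simplicial set as they stand, without the well-orderings of the fibres used in \cite{KL}.
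\end{Example}

\section{The necessity of excluded middle}\label{sect:lem}

The proof of Lemma~\ref{lem:csb} divides into cases, and we now show that this cannot be avoided. We refer to \cite{AR} for the set theories $\mathsf{CZF}$ and $\mathsf{IZF}$. Decidability plays a comparable role in the strictness axiom of Orton and Pitts \cite{OP}.

\begin{Theorem}\label{thm:lem}
Suppose that a class function gives a choice of pullbacks in $\Set$ satisfying \eqref{eq:objects}. Over $\mathsf{CZF}$ it follows that $\varphi\vee\neg\varphi$ for each bounded formula $\varphi$. Over $\mathsf{IZF}$ it follows that $\varphi\vee\neg\varphi$ for every formula $\varphi$.
\end{Theorem}
\begin{proof}
Let $Q$ be $\varphi\vee\neg\varphi$, so that $\neg\neg Q$ holds. Write $1=\{\varnothing\}$ and put
\[
x_0=1,\qquad x_1=\{z\in 1:Q\},\qquad X=\{x_0,x_1\}.
\]
In either case the available separation scheme allows us to form $x_1$, and $x_0=x_1$ just when $Q$ holds. Let $t:X\to 1$ be the unique map and let $u:1\to X$ select $x_0$. Let $d:D\to X$ be the chosen pullback $t^*\mathrm{id}_1$, which is a bijection. Let $e:D\to X$ be the \emph{constant} map at $x_0$, and let $R$ be the domain of $u^*e$. As $R$ is in bijection with the fibre of $e$ over $x_0$, we have $R\cong D\cong X$.

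If $Q$ holds then $X$ is a singleton, so that $e=d$ and
\[
u^*e=u^*t^*\mathrm{id}_1=(tu)^*\mathrm{id}_1=\mathrm{id}_1.
\]
Thus $Q$ implies $R=\{\varnothing\}$. Now suppose that $w\in z\in R$. Then $R\neq\{\varnothing\}$, whence $\neg Q$, which is absurd. So every $z\in R$ is empty, and any two elements of $R$ are equal. The same is therefore true of $X$. Hence $x_0=x_1$, and $Q$ holds.
\end{proof}

Adding excluded middle to $\mathsf{IZF}$ gives $\mathsf{ZF}$. Combining the above with Theorem~\ref{thm:sets}, we obtain the following.

\begin{Cor}
Over $\mathsf{IZF}$, the category $\Set$ has a strictly functorial choice of pullbacks if and only if the law of excluded middle holds.
\end{Cor}

\section{Counting objects in full subcategories of sets}\label{sect:counting}

From now on we assume the axiom of choice. Let $\lambda$ be an infinite cardinal, and let $\cS$ be a small full subcategory of $\Set$ whose objects have as their cardinalities exactly the cardinals below $\lambda$. For $\kappa<\lambda$ write $m(\kappa)$ for the number of objects of $\cS$ of cardinality $\kappa$. Thus $m(\kappa)\geq 1$ and $m(0)=1$.

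\begin{Remark}
Every small full subcategory with pullbacks which contains a set $A$ with at least two elements is of this form. Indeed, its pullbacks are those of $\Set$, because $\Set(A,-)$ preserves pullbacks and reflects bijections. Pullbacks of constant maps give binary products, and so an object $Z$ with distinct elements $z_0,z_1,z_2$. A subset $B_0$ of an object $B$ is then the pullback of two maps into $Z$: the first sends $B_0$ to $z_0$ and the rest of $B$ to $z_1$, and the second sends one element of $A$ to $z_0$ and the rest to $z_2$. So the cardinalities that occur are closed downwards and under products. If instead all objects have at most one element, we get a strictly functorial choice by taking $f^*E=E$ whenever the pullback is non-empty.
\end{Remark}

\subsection{Profiles}
Let $|X|<\lambda$. A \emph{profile} on $X$ is a cardinal-valued function $d$ on $X$ whose \emph{total} $|d|=\sum_x d(x)$ is less than $\lambda$. It is \emph{positive} if it has no zeros. The profile of $p:E\to X$ is $x\mapsto|p^{-1}(x)|$, and a pullback of $p$ along $f$ has profile $df$. Under precomposition the profiles form a presheaf on $\cS$.

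Let $\nu(d)$ be the number of functions with profile $d$ from a fixed set of cardinality $|d|$ to $X$, and put
\[
N(d)=m(|d|)\cdot\nu(d).
\]
For $X\in\cS$ this is the number of objects of $\cS/X$ with profile $d$. It is unchanged if we replace $X$ by an isomorphic set, as we will do without comment, or if we replace $d$ by its restriction $d_+$ to the points where it is non-zero. When $|d|=n$ is finite, $\nu(d)=n!/\prod_x d(x)!$.

\begin{Lemma}\label{lem:nu}
Let $d$ be a positive profile on $X$.
\begin{enumerate}
\item If $X_0\subseteq X$ then $\nu(d|_{X_0})\leq\nu(d)$.
\item If $X$ is infinite then $\nu(d)\geq 2^{|X|}$.
\item If $|d|$ is infinite and $|X|\geq2$ then $\nu(d)$ is infinite.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix $p:E\to X$ with profile $d$. For (1), extend each function $p^{-1}X_0\to X_0$ with profile $d|_{X_0}$ to $E$ using $p$. For (2), choose one point in each fibre. Precomposing $p$ with the permutations of the chosen points gives $2^{|X|}$ distinct functions with profile $d$. For (3), precompose $p$ with the infinitely many transpositions of two points in different fibres.
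\end{proof}

\begin{Prop}\label{prop:presheaf}
The following are equivalent.
\begin{enumerate}
\item $\cS$ has a strictly functorial choice of pullbacks.
\item $\cS$ has a choice of pullbacks satisfying \eqref{eq:objects}.
\item There is a presheaf $T$ on $\cS$, with a map to the presheaf of profiles, whose fibre $T(X,d)$ over each profile $d$ on $X$ has cardinality $N(d)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Clearly (1) implies (2). Given (2), let $T(X)$ be the set of objects of $\cS/X$. Given (3), choose for each $X$ a profile-preserving bijection $t\mapsto p_t$ from $T(X)$ to the objects of $\cS/X$. For each $t\in T(X,d)$, choose also a bijection $\phi_t$ over $X$ from $\{(x,i):i<d(x)\}$ to the domain of $p_t$. Put $f^*p_t=p_{f^*t}$, and let $q(f,p_t)$ send $\phi_{f^*t}(y,i)$ to $\phi_t(fy,i)$. These squares are pullbacks, and they satisfy \eqref{eq:objects} and \eqref{eq:arrows} since $T$ is a presheaf.
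\end{proof}

\subsection{The classification}
For a profile $d$ on $X$, let $\cP(d)$ be the set of partitions $\pi$ of $X$ such that $d$ is constant on each block. Write $d/\pi$ for the induced profile on the set $X/\pi$ of blocks. It is isomorphic to the restriction of $d$ to a transversal, and so $|d/\pi|\leq|d|$.

Call $d$ \emph{finitary} if it is positive, its total $n$ is finite, and $m(0),\dots,m(n)$ are all finite. We define integers $a(d)$ for finitary $d$ by recursion on $|X|$, through the equation
\begin{equation}\label{eq:a}
N(d)=\sum_{\pi\in\cP(d)}a(d/\pi).
\end{equation}

\begin{Theorem}\label{thm:classification}
The category $\cS$ has a strictly functorial choice of pullbacks if and only if the following three conditions hold.
\begin{enumerate}
\item[(C1)] $m(\kappa)\leq m(\kappa')\cdot2^{\kappa'}$ whenever $\kappa<\kappa'<\lambda$ and $\kappa'$ is infinite.
\item[(C2)] $m(n)\leq m(n')$ whenever $n<n'$ are finite and $m(n)$ is infinite.
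\item[(C3)] $a(d)\geq0$ for each finitary profile $d$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Firstly, suppose that $T$ is as in Proposition~\ref{prop:presheaf}. A surjection $f:Y\to X$ has a section, so $f^*$ is injective on $T(X)$ and $N(d)\leq N(df)$.

For (C1) we may assume that $\kappa\geq1$. Take $X$ to be a point, $d=\kappa$ and $|Y|=\kappa'$. Then $N(d)=m(\kappa)$, whilst $|df|=\kappa'$ and $\nu(df)\leq2^{\kappa'}$. For (C2) we have $n\geq1$. Take $d=(n-1,1)$ on two points, and $f$ such that $df=(n-1,1,\dots,1)$ has total $n'$. Then $m(n)$ is at most a finite multiple of $m(n')$, which suffices as $m(n)$ is infinite.

For (C3) we use the Eilenberg--Zilber lemma for presheaves on finite sets, whose proof we recall. For finite $X$, call $t\in T(X)$ \emph{degenerate} if $t=h^*u$ for some surjection $h$ that is not injective. Each $t$ is $f^*u$ for some surjection $f$ and some non-degenerate $u$. Suppose that also $t=g^*v$, with $g$ surjective and $v$ non-degenerate. If $fx\neq fx'$, choose a section $s$ of $f$ whose image contains $x$ and $x'$. Then $u=(gs)^*v$. If $gs$ were not injective, its image factorisation would show $u$ to be degenerate. So $gx\neq gx'$. By symmetry $f$ and $g$ induce the same partition $\pi$ of $X$. Since restriction along $X\to X/\pi$ is injective, $t$ comes from a unique non-degenerate element of a unique $T(X/\pi)$. For finitary $d$, the numbers of non-degenerate elements of the sets $T(X,d)$ therefore satisfy \eqref{eq:a}. They are thus the numbers $a(d)$, which proves (C3).

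Conversely, assume the three conditions. We will find cardinals $b(d)$, depending only on the isomorphism class of the profile $d$, such that
\begin{equation}\label{eq:b}
N(d)=1+\sum_{\pi\in\cP(d)}b(d/\pi)
\end{equation}
for all $d$. Granting this, let $T(X)$ be the disjoint union of the set of profiles $d$ on $X$ and the set of triples $(d,\pi,\beta)$ with $\pi\in\cP(d)$ and $\beta<b(d/\pi)$. For $f:Y\to X$ put $f^*d=df$ and
\[
f^*(d,\pi,\beta)=\begin{cases}(df,f^{-1}\pi,\beta)&\text{if the image of $f$ meets each block of $\pi$,}\\ df&\text{otherwise.}\end{cases}
\]
In the first case $df/f^{-1}\pi\cong d/\pi$, so this makes sense. It is functorial, because $fg$ meets each block of $\pi$ just when $f$ does so and $g$ meets each block of $f^{-1}\pi$. By \eqref{eq:b} the presheaf $T$ satisfies the third condition of Proposition~\ref{prop:presheaf}.

It remains to define $b$, which we do first for positive $d$. If $N(d)$ is finite and $d$ is not injective, then $|d|$ is finite by Lemma~\ref{lem:nu}(3), and so $d$ is finitary by (C2). Using (C3), we may therefore put
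\[
b(d)=\begin{cases}N(d)&\text{if $N(d)$ is infinite,}\\ N(d)-1&\text{if $N(d)$ is finite and $d$ is injective,}\\ a(d)&\text{if $N(d)$ is finite and $d$ is not injective.}\end{cases}
\]
Suppose that $N(d)$ is finite. If $d$ is injective then $\cP(d)$ has one element and \eqref{eq:b} is clear. Otherwise each $d/\pi$ is finitary, and exactly one of them is injective. For that one we have $a(d/\pi)=N(d/\pi)=b(d/\pi)+1$, and so \eqref{eq:b} follows from \eqref{eq:a}.

Now suppose that $N(d)$ is infinite. The discrete partition contributes $N(d)$ to the right side of \eqref{eq:b}. The number of summands is finite if $X$ is finite, and is otherwise at most $2^{|X|}\leq N(d)$, by Lemma~\ref{lem:nu}(2). So it is enough to prove that $N(d/\pi)\leq N(d)$ for each $\pi$. We have $\nu(d/\pi)\leq\nu(d)$ by Lemma~\ref{lem:nu}(1). Writing $\kappa=|d/\pi|$ and $\kappa'=|d|$, we are reduced to showing that $m(\kappa)\leq N(d)$. This is clear if $\kappa=\kappa'$, and follows from (C2) if $\kappa'$ is finite. In the remaining case $\kappa<\kappa'$ and $\kappa'$ is infinite. Each value of $d$ is at most $\kappa$, so that $\kappa'\leq|X|\cdot\kappa$ and hence $|X|\geq\kappa'$. By (C1) and Lemma~\ref{lem:nu}(2),
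\[
m(\kappa)\leq m(\kappa')\cdot 2^{\kappa'}\leq m(\kappa')\cdot\nu(d)=N(d).
\]

Finally, for a general profile put $b(d)=b(d_+)$ if $d$ has at most one zero, and $b(d)=0$ otherwise. The only partitions which contribute to \eqref{eq:b} are then those placing all the zeros in one block. These correspond to the elements of $\cP(d_+)$, and so \eqref{eq:b} for $d$ follows from \eqref{eq:b} for $d_+$.
\end{proof}

\section{Examples and non-examples amongst finite sets}\label{sect:examples}

Suppose that $m(n)$ is finite for each finite $n$, and write $a_k$ for the value of $a$ at the constant profile $1$ on $k$ points. For these profiles \eqref{eq:a} reads $m(n)\,n!=\sum_kS(n,k)a_k$, where the $S(n,k)$ are the Stirling numbers of the second kind. Since $\sum_nS(n,k)y^n/n!=(e^y-1)^k/k!$, this is the identity of formal power series
\begin{equation}\label{eq:gf}
\sum_{n\geq0} m(n)y^n=\sum_{k\geq0} a_k\frac{(e^y-1)^k}{k!}.
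\end{equation}

\subsection{Skeleta}

\begin{Example}\label{ex:skeleton}
If $m(n)=1$ for all finite $n$ then $\sum_k a_kx^k/k!=1/(1-\log(1+x))$. The numbers $a_0,\dots,a_{12}$ are
\[
1,\ 1,\ 1,\ 2,\ 4,\ 14,\ 38,\ 216,\ 600,\ 6240,\ 9552,\ 319296,\ -519312.
\]
So (C3) fails, and a skeleton of the category of finite sets has no choice of pullbacks satisfying \eqref{eq:objects}. Neither does a skeleton of $\Set$, since any such choice would restrict to the finite sets.

The equation $1^*p=p$ is essential here. On the finite ordinals one can order the pairs $(y,e)$ in a pullback lexicographically, as in \cite{FS}. Then $f^*p$ is the monotone map with the appropriate profile, so that $(fg)^*p=g^*f^*p$, but $1^*p=p$ holds only for monotone $p$.
\end{Example}

\begin{Example}
The infinite sets are not to blame. Suppose that $m(n)=\aleph_0$ for $0<n<\aleph_0$ and that $m(\kappa)=1$ for infinite $\kappa$. Then (C1)--(C3) hold, and so $\cS$ has strictly functorial pullbacks. A skeleton of $\cS$ is a retract of it by pullback-preserving functors. So our property passes neither to equivalent categories nor to retracts, just as for the strict monoidal categories of \cite[Section 6.2]{Bourke}.
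\end{Example}

\subsection{The least number of copies}
Between these two examples lie the categories with finitely many copies of each finite set. We will need the following theorem of P\'olya \cite{Polya23,Polya28}.

\begin{Theorem}[P\'olya]\label{thm:polya}
Suppose that a power series with integer coefficients converges near $0$, and continues holomorphically to a simply connected domain whose conformal radius at $0$ is greater than $1$. Then it is the expansion of a rational function.
\end{Theorem}

\begin{Theorem}\label{thm:threshold}
Consider the full subcategories $\cS$ of finite sets in which the number $m(n)$ of objects of each cardinality $n$ is finite and non-zero.
\begin{enumerate}
\item If $\cS$ has a strictly functorial choice of pullbacks then
\[\limsup_{n\to\infty} m(n)^{1/n}\geq 1/\log2.\]
\item There is such an $\cS$ which has a strictly functorial choice of pullbacks and satisfies $m(n)=O((\log2)^{-n})$.
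\end{enumerate}
\end{Theorem}
\begin{proof}[Proof of Part 1]
Suppose not. Then $g(y)=\sum_n m(n)y^n$ converges at some real $y_0>\log2$. By (C3) each $a_k$ is non-negative, so we may rearrange the double sum underlying \eqref{eq:gf} for $0\leq y\leq y_0$. It follows that $\alpha(x)=\sum_k a_kx^k/k!$ converges for $|x|<\rho$, where $\rho=e^{y_0}-1>1$. The function $h(y)=\alpha(e^y-1)$ is holomorphic on the open set $W=\{y:|e^y-1|<\rho\}$, and it agrees with $g$ near $0$.

Let $\Delta$ be the disc $|x|<\rho$ with the segment $(-\rho,-1]$ removed. It is simply connected and properly contains the unit disc, so by the Schwarz lemma its conformal radius at $0$ exceeds $1$. The principal branch of $\log(1+x)$ is injective on $\Delta$ and has derivative $1$ at $0$. Its image $\Omega\subseteq W$ is therefore simply connected, with the same conformal radius. By Theorem~\ref{thm:polya}, $g$ is rational, and it agrees with $h$ on $\Omega$.

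Now $\Omega$ contains the negative real axis, and $W$ contains the half-plane $\operatorname{Re}y<\log(\rho-1)$. So $g$ agrees with $h$ on this half-plane, where $h$ has period $2\pi i$. A periodic rational function is constant, which contradicts $m(1)\geq1$.
\end{proof}

For the second part we need an inequality. Each real polynomial can be written uniquely as $P=\sum_lc_l\binom xl$, and we call $P$ \emph{positive} if each $c_l\geq0$. Put
\[
L_0(P)=\sum_l c_l=\sum_{t\geq0}2^{-t-1}P(t),
\]
the two expressions being equal because $\sum_t2^{-t-1}\binom tl=1$. For $0\leq k\leq n$ put
\[
P_{n,k}=x^{n-k}\prod_{i=0}^{k-1}(x-i).
\]
These polynomials are positive, since $x\binom xl=(l+1)\binom x{l+1}+l\binom xl$.

\begin{Lemma}\label{lem:growth}
If $n\geq2$ and $n>k$ then $L_0(P_{n,k})\geq n\,L_0(P_{n-1,k})$.
\end{Lemma}
\begin{proof}
Write $P=P_{n,k}$. We claim that $P(t+1)\geq P(t)+nP_{n-1,k}(t)$ for each integer $t\geq0$. If $t<\max(k,1)$, the right side vanishes and the left side is non-negative. Otherwise each of the $n$ linear factors of $P(t)$ lies in the interval $(0,t]$, and so $P(t+1)\geq(1+1/t)^nP(t)\geq P(t)+nP(t)/t$, as claimed. Now multiply by $2^{-t-1}$ and sum over $t$. Since $P(0)=0$, the left side sums to $2L_0(P)$, and the result follows.
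\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}, Part 2]
For a sequence of real numbers $u_l\in[1,2)$ put $L(\sum_lc_l\binom xl)=\sum_lu_lc_l$. Then $L_0(P)\leq L(P)\leq2L_0(P)$ for positive $P$. The polynomial $x^n/n!$ is positive, with coefficient $1$ at $\binom xn$. So we can choose the $u_n$ one after another in such a way that
\[
m(n)=L(x^n)/n!
\]
is always an integer. Then $m(0)=1$ and $m(n)\geq1$, and we let $\cS$ have $m(n)$ objects of each cardinality $n$. We have $\sum_nL_0(x^n)y^n/n!=1/(2-e^y)$, and the unique singularity of this function nearest to $0$ is a simple pole at $\log2$. Hence $m(n)=O((\log2)^{-n})$. Conditions (C1) and (C2) are vacuous, so it remains to verify (C3).

Let $d$ be a finitary profile on $X$, with total $n$, which takes the value $1$ exactly $k$ times. Put $w(d)=\prod_{v\in X} d(v)!$, so that $N(d)=L(x^n)/w(d)$. Let $M(d)$ be the sum of $a(d/\pi)$ over those $\pi\in\cP(d)$ in which each point of value $1$ forms a block by itself. We claim that
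\begin{equation}\label{eq:M}
M(d)=L(P_{n,k})/w(d).
\end{equation}
Indeed, grouping the terms of \eqref{eq:a} gives $N(d)=\sum_\sigma M(d/\sigma)$, where $\sigma$ runs over the partitions of $d^{-1}(1)$, extended discretely to $X$. If $\sigma$ divides $d^{-1}(1)$ into $l$ blocks, then $d/\sigma$ has total $n-k+l$, takes the value $1$ exactly $l$ times, and has $w(d/\sigma)=w(d)$. Since $x^n=\sum_lS(k,l)P_{n-k+l,l}$, the claim follows by induction on $k$. In particular $M(d)\geq0$.

We now prove that $a(d)\geq0$ by induction on $|X|$. Call a two-element subset $\tau\subseteq X$ a \emph{pair} if $d$ takes the same value $j\geq2$ at both of its points, and write $d/\tau$ for the profile obtained by identifying them. If there are no pairs then $a(d)=M(d)$ and we are done. In general, each non-discrete partition occurring in $M(d)$ identifies the points of some pair. Its contribution is non-negative by induction, and so
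\begin{equation}\label{eq:union}
a(d)\geq M(d)-\sum_{\tau}M(d/\tau).
\end{equation}
Let $\tau$ be a pair with value $j$. Then $n\geq k+2j$, so that Lemma~\ref{lem:growth} can be applied $j$ times. Together with \eqref{eq:M} it gives
\[
M(d/\tau)=\frac{j!\,L(P_{n-j,k})}{w(d)}\leq\frac{2\,j!\,(n-j)!}{n!}\cdot\frac{L_0(P_{n,k})}{w(d)}\leq\frac{2M(d)}{\binom nj}\leq\frac{2M(d)}{\binom n2},
\]
the last step because $2\leq j\leq n/2$. At most $n/2$ points have value at least $2$, so the number of pairs is at most $n(n-2)/8\leq\frac14\binom n2$. Therefore \eqref{eq:union} gives $a(d)\geq M(d)/2\geq0$. This establishes (C3), and Theorem~\ref{thm:classification} completes the proof.
\end{proof}

\end{document}
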